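\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ev}{ev}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\title{Canonical syzygies vary for almost all Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a lattice polygon has $n$ times a certain fixed triangle as a Minkowski summand, then the non-degenerate curves with this Newton polygon realize at least $n$ canonical graded Betti tables. This applies to almost all lattice polygons, in an averaged sense. For large dilates of such a polygon the tables differ in all but $O(\sqrt g)$ columns, where $g$ is the genus. In the positive direction, we extend the constancy theorem of Castryck, Cools, Demeyer and Lemmens from Gorenstein weak Fano toric surfaces to all toric surfaces whose anticanonical system has no fixed curve. We also show that, without an anticanonical pencil, their sum formula fails for all proper multiples of a polygon.
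\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. For a lattice polygon $\Delta\subseteq\RR^2$, write $V_\Delta\subseteq k[x^{\pm1},y^{\pm1}]$ for the span of the monomials with exponent in $\Delta$. Write $I(\Delta)$ for the number of interior lattice points and $\Delta^{(1)}$ for their convex hull. Suppose that $\Delta^{(1)}$ is two-dimensional and that $g=I(\Delta)\geq 4$.

A non-zero $f\in V_\Delta$ defines a hyperplane section $C_f$ of the projective toric surface $X_\Delta$. When $C_f$ is smooth, it is a non-hyperelliptic curve of genus $g$, and the graded Betti table of its canonical model is determined by the numbers
\[ a_\ell(f)=\dim K_{\ell,1}(C_f,K_{C_f}),\qquad \ell=1,\dots,g-3. \]
Smoothness holds in particular if $f$ is \emph{non-degenerate}. This means that the coefficients at the vertices of $\Delta$ are non-zero, that the polynomials along the edges have simple roots, and that $f=0$ is smooth in $(k^*)^2$.

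\subsection*{Known constancy results}

The gonality and the Clifford index of $C_f$ are determined by $\Delta$, by work of Kawaguchi \cite{kawaguchi} and of Castryck and Cools \cite{pencils}. Lelli-Chiesa \cite{lellichiesa} obtained related results for rational surfaces with an anticanonical pencil. Geiger and Kretschmer \cite{GK} recently proved Green's conjecture for smooth curves on anticanonical rational surfaces, so $\Delta$ also determines which of the $a_\ell(f)$ vanish.

The following theorem concerns their values. Put $b_\ell=\dim K_{\ell,1}$ and $c_\ell=\dim K_{g-2-\ell,2}$, both for the toric surface $X_{\Delta^{(1)}}\subseteq\PP^{g-1}$.

\begin{theorem}[{Castryck, Cools, Demeyer, Lemmens \cite[Thm.\,1.2]{CCDL}}]\label{thm_ccdl}
If $X_{\Delta^{(1)}}$ is Gorenstein weak Fano, or if $|\partial\Delta^{(1)}\cap\ZZ^2|\geq g/2+1$, then every smooth $C_f$ satisfies $a_\ell(f)=b_\ell+c_\ell$ for all $\ell$.
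\end{theorem}

\noindent Its authors found by computer a curve of genus $12$ violating this \emph{sum formula}. They asked whether the table is nevertheless independent of $f$ for every $\Delta$.

\subsection*{Non-constancy for almost all polygons}

Our main result shows that such independence is the exception. From now on, points and segments count as polygons when they occur as Minkowski summands. Write
\[ \Gamma\cdot\Gamma'=\Vol(\Gamma+\Gamma')-\Vol(\Gamma)-\Vol(\Gamma') \]
for the mixed area, and put
\[ \Sigma=\conv\{(0,0),(1,0),(0,1)\},\qquad R=\conv\{(-1,0),(4,-1),(0,4)\}. \]
The number $\deg\Gamma=\Gamma\cdot\Sigma$ is the least $m$ such that a translate of $\Gamma$ lies in $m\Sigma$. One has $R^{(1)}=3\Sigma$, $R\cdot R=21$ and $\deg R=6$.

The counterclockwise edge vectors of $R$ are the exponents of
\[ w_1=x^5y^{-1},\qquad w_2=x^{-4}y^5,\qquad w_3=x^{-1}y^{-4}. \]
If $R$ is a summand of $\Delta$, then $\Delta$ has an edge in each of these three directions. The part of $f$ on the $i$th of these edges is a monomial times a polynomial in $w_i$. We call $f$ \emph{resonant} if the three polynomials have respective roots $\zeta_1,\zeta_2,\zeta_3$ with $\zeta_1\zeta_2\zeta_3=-1$.

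\begin{theorem}\label{thm_main}
Let $\Gamma$ be an arbitrary lattice polygon, and put
\[ \Delta=\Gamma+2R,\qquad \ell_0=\Gamma\cdot R-2\deg\Gamma+16,\qquad \nu=I(\Gamma+2\Sigma). \]
The following hold simultaneously for all $\ell$ with $\ell_0\leq\ell\leq\ell_0+\nu$.
\begin{itemize}
\item[(i)] If $f\in V_\Delta$ is non-degenerate and resonant, and $f'\in V_\Delta$ is generic, then
\[ a_\ell(f)\geq a_\ell(f')+\binom{\nu}{\ell-\ell_0}. \]
\item[(ii)] If $nR$ is a Minkowski summand of $\Delta$, with $n\geq2$, then there are non-degenerate $f_0,\dots,f_{n-1}\in V_\Delta$ such that
\[ a_\ell(f_{j+1})\geq a_\ell(f_j)+\binom{\nu}{\ell-\ell_0}\qquad\text{for } j=0,\dots,n-2. \]
\end{itemize}
Moreover $\ell_0+\nu=g-\Gamma\cdot R-24$, so the range includes every $\ell$ with $4\deg\Delta\leq\ell\leq g-6\deg\Delta$.
\end{theorem}

The proof is given in Section~\ref{sec_nonconstancy} and uses no computer calculations. Here are three special cases.
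\begin{itemize}
\item[\emph{(a)}] For $\Delta=2R$ the genus is $40$, and $a_{16}$ jumps at every resonant non-degenerate $f$.
\item[\emph{(b)}] Every projective toric surface has a smooth toric blow-up on which constancy fails in all sufficiently ample linear systems. It suffices to refine the fan until it contains the three inner normals of $R$.
\item[\emph{(c)}] Let $\Delta$ run through the dilates of a fixed polygon with summand $R$. Then all but $O(\sqrt g)$ of the $a_\ell$ take at least a constant times $\sqrt g$ values, and the jumps in the middle of the table are at least $2^{g-O(\sqrt g)}$. The order $\sqrt g$ of the exceptional range is optimal, because the sum formula always holds for $\ell\leq|\partial\Delta^{(1)}\cap\ZZ^2|-2$; see \cite[\S4]{CCDL}.
\end{itemize}

Since $\Gamma$ is unrestricted, we obtain a density statement. Let $\mathcal P_m$ be the finite set of lattice polygons of degree at most $m$, of any dimension, up to translation. Let $1-\varepsilon_n(m)$ be the proportion of $\mathcal P_m$ whose non-degenerate curves realize at least $n$ canonical graded Betti tables.

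\begin{corollary}\label{cor_density}
For $n,M\geq2$ one has
\[ \frac1M\sum_{m=1}^M\varepsilon_n(m)=O\big(nM^{-1/3}\log M\big). \]
In particular, for fixed $n$, the proportion $\varepsilon_n(m)$ tends to $0$ along a set of integers $m$ of density one.
\end{corollary}

\subsection*{Beyond the weak Fano case}

In Section~\ref{sec_fixed} we examine how far the first hypothesis of Theorem~\ref{thm_ccdl} can be relaxed. Let $X\to X_\Delta$ be the minimal toric resolution, let $K$ be its canonical divisor, and let $\Phi$ be the fixed part of $|-K|$. Each component of $\Phi$ is torus-invariant, and so corresponds to an edge or a vertex of $\Delta$.

\begin{theorem}\label{thm_positive}
The canonical graded Betti table of a smooth $C_f$ depends only on the coefficients of $f$ on the faces of $\Delta$ that correspond to components of $\Phi$. If $C_f\cdot\Phi=0$, then it is the same for all smooth $C_f$. If $C_f\cdot\Phi=1$, then it is the same for all non-degenerate $f$.
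\end{theorem}

\noindent After replacing $\Delta$ by the maximal polygon with the same interior, the weak Fano hypothesis of Theorem~\ref{thm_ccdl} gives $\Phi=0$ \cite[\S3]{CCDL}. The condition $C_f\cdot\Phi=0$ asks only that $\Phi$ be contracted in $X_\Delta$. For example, it gives constancy for smooth curves of weighted degree $de$ in $\PP(1,1,e)$ for every $e$, whereas these surfaces are Gorenstein only for $e\leq2$.

For the sum formula itself there is the following obstruction.

\begin{theorem}\label{thm_sum}
Let $\Delta=Q+Q'$, where $Q$ and $Q'$ are lattice polygons with the same normal fan and with two-dimensional interior polygons. If $h^0(X,-K)=1$, then for generic $f$ the sum formula fails at $\ell=I(\Delta^{(1)})$.
\end{theorem}

\noindent Taking $Q=Q'=\conv\{(0,1),(3,0),(1,3)\}$ recovers the polygon of the genus $12$ example of \cite[\S4]{CCDL}.

\section{A space of Koszul cycles}\label{sec_cycles}

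On $X$ we take $K=-\sum_\rho D_\rho$, where $\rho$ runs through the primitive ray generators of the fan. Sections of torus-invariant divisors are viewed as Laurent polynomials. Cohomology is taken on $X$ unless indicated otherwise.

A lattice polygon $\Gamma$ whose normal fan is refined by the fan of $X$ defines a torus-invariant nef divisor, which we denote by the same letter. All torus-invariant nef divisors arise in this way, and mixed areas become intersection numbers. Demazure vanishing, Batyrev--Borisov vanishing and Serre duality \cite[\S9.2]{CLS} give
\begin{equation}\label{eq_vanishing}
\begin{aligned}
H^0(\Gamma)&=V_\Gamma, & H^{>0}(\Gamma)&=0,\\
H^0(K+\Gamma)&=V_{\Gamma^{(1)}}, & H^{>0}(K+\Gamma)&=0\qquad\text{if }\dim\Gamma=2.
\end{aligned}
\end{equation}
By \cite[Lem.\,2.1]{CCDL}, the divisor $K+\Gamma$ is nef if $\Gamma$ has the same normal fan as $\Delta$ and $\Gamma^{(1)}$ is two-dimensional.

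Put $L=K+\Delta$ and $V=H^0(L)$. On $\Wedge V\otimes k[x^{\pm1},y^{\pm1}]$ we have the antiderivation
\[ \delta(v_1\wedge\dots\wedge v_p\otimes w)=\sum_i(-1)^{i-1}v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p\otimes v_iw . \]
The second tensor factor is called the \emph{coefficient}. Multiplying or dividing such an element by a function always refers to its coefficients. For a subspace $E\subseteq V$, we write $\det E$ for a generator of its top exterior power.

For any $f\in V_\Delta$ define
\[ \cZ_\ell(f)=\big\{(\alpha,\xi)\in(\Wedge^\ell V\otimes V)\oplus(\Wedge^{\ell-1}V\otimes H^0(L+K)) \bigm| \delta\alpha=f\xi,\ \delta\xi=0\big\}. \]
Its dimension is upper semicontinuous in $f$.

\begin{lemma}\label{lem_cycles}
\emph{(i)} If $C_f$ is smooth, then $\dim\cZ_\ell(f)=a_\ell(f)+\binom g{\ell+1}$.

\emph{(ii)} If $v\in V$ and $s\in H^0(-K)$, then $\cZ_\ell(f+vs)\cong\cZ_\ell(f)$.
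\end{lemma}

\begin{proof}
Restriction identifies $V$ with $H^0(C_f,K_{C_f})$, and the sections of $2L$ vanishing on $C_f$ form the space $fH^0(L+K)$. So $\alpha$ is a Koszul cycle of the canonical curve exactly when $\delta\alpha=f\xi$ for some $\xi$. This $\xi$ is unique and satisfies $\delta\xi=0$. The Koszul boundaries form a copy of $\Wedge^{\ell+1}V$, which proves (i). For (ii), use the map $(\alpha,\xi)\mapsto(\alpha+v\wedge s\xi,\xi)$.
\end{proof}

Part (ii) is the homotopy of \cite[Lem.\,4.3]{CCDL}, which goes back to \cite[(1.b.11)]{green}. The case $s=1$ shows that interior coefficients of $f$ are irrelevant; for a geometric explanation see the proof of \cite[Prop.\,2.1]{GK}. In our notation, \cite[Lem.\,4.1]{CCDL} says that $a_\ell(f)=b_\ell+c_\ell$ if and only if every cycle $\xi\in\Wedge^{\ell-1}V\otimes H^0(L+K)$ occurs in a pair $(\alpha,\xi)\in\cZ_\ell(f)$.

\section{The anticanonical system}\label{sec_fixed}

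\begin{proof}[Proof of Theorem~\ref{thm_positive}]
The divisor $\Phi$ is a sum of distinct $D_\rho$'s. The sum $N=-K-\Phi$ of the remaining ones has no fixed curve, so it is nef.

Let $u$ be a lattice point of $\Delta$ that lies on none of the faces corresponding to $\Phi$. Its monomial is a section of $\Delta-\Phi=L+N$. If $u$ is interior to $\Delta$, the monomial lies in $V$. Otherwise $u$ lies on the face of the polygon of $L+N$ corresponding to some $\rho$. As $L$ and $N$ are nef, that face is the sum of the corresponding faces for $L$ and for $N$, which are parallel lattice segments or lattice points. In both cases the monomial is of the form $vs$ with $v\in V$ and $s\in H^0(-K)$. The first assertion now follows from Lemma~\ref{lem_cycles}.

Next we show that $\Phi$ has at most two connected components. The toric boundary is a cycle of curves, so otherwise $N$ has at least three connected components. Each such component $N'$ is nef and non-zero, hence has a non-constant monomial as a section. Therefore $N'$ contains all $D_\rho$ with $\rho$ in a certain open half-plane.

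Among three open half-planes bounded by lines through the origin, two have a common vector. This vector lies in a cone spanned by adjacent generators $\rho,\rho'$, and each of the two half-planes contains $\rho$ or $\rho'$. So two of the components meet, a contradiction.

Now suppose that $C_f\cdot\Phi\leq1$. Then the faces corresponding to $\Phi$ contain at most three lattice points, all of which are vertices of $\Delta$. The coefficients of $f$ at these vertices are non-zero if $f$ is non-degenerate. They are also non-zero if $C_f$ is smooth and $C_f\cdot\Phi=0$, because these vertices then correspond to singular points of $X_\Delta$, which $C_f$ avoids. By rescaling $f$, $x$ and $y$ we can make all these coefficients equal to $1$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sum}]
Generic $q\in V_Q$ and $q'\in V_{Q'}$ cut out a non-empty reduced finite subscheme $\Xi$ of $X$, contained in the torus. Twist the resolution
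\[ 0\to\cO(-\Delta)\to\cO(-Q)\oplus\cO(-Q')\to\mathcal I_\Xi\to0 \]
by $\Delta+jK$ for $j=0,1,2$. Since $K+Q$ and $K+Q'$ are nef with two-dimensional polygons, \eqref{eq_vanishing} gives
\[ h^1(\mathcal I_\Xi(\Delta+jK))=h^2(jK)=0,\ 1,\ 1\quad\text{respectively}. \]
Thus $V_\Delta\to k^\Xi$ is surjective, while $V$ and its subspace $V^\circ=H^0(L+K)$ have the same image, a hyperplane. Let $\Xi'\subseteq\Xi$ be the support of the linear relation defining this hyperplane.

Put $\ell=\dim V^\circ$ and $\omega=\det V^\circ$. Choose points $p_1,\dots,p_\ell$ in the torus that impose independent conditions on $V^\circ$ and that include all points of $\Xi'$ but one. The span $\Pi\subseteq V^*$ of the evaluation functionals $\ev_{p_i}$ then contains $\ev_p$ for every $p\in\Xi'$.

Suppose that the sum formula holds for $f$ at $\ell$. Then $\delta\alpha=f\,\delta\omega$ for some $\alpha\in\Wedge^\ell V\otimes V$. The element
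\[ v=\frac{\alpha(\ev_{p_1},\dots,\ev_{p_\ell})}{\omega(\ev_{p_1},\dots,\ev_{p_\ell})}\in V \]
does not change if we use another basis of $\Pi$. For $p\in\Xi'$, take a basis starting with $\ev_p$ and evaluate $\delta\alpha=f\,\delta\omega$ at $p$. This gives $v(p)=f(p)$. So $f$ satisfies the linear relation above, which is false for generic $f$.
\end{proof}

\section{A line and a cycle of rational curves}\label{sec_line}

From now on $\Delta=\Gamma+2R$ and $Q=\Gamma+R$. These two polygons have the same normal fan.

Let $X_0$ be the minimal resolution of $X_R$. The inner normals of $R$ are $(1,5)$, $(-5,-4)$ and $(4,-1)$. Denote the corresponding curves, on $X_0$ as well as on $X$, by $D_1,D_2,D_3$. The monomial $w_i$ is a coordinate on $D_i$, and we write $D_i^\circ\cong k^*$ for the complement of the torus-fixed points.

Between $(4,-1)$ and $(1,5)$ the resolution inserts the rays $(1,0),(1,1),\dots,(1,4)$. They give a chain of curves with self-intersections $-5,-2,-2,-2,-2$. The other two chains are obtained from the symmetry $(i,j)\mapsto(3-i-j,i)$ of $R$. Among the boundary curves, $R$ has degree $1$ on the $D_i$ and degree $0$ on the others, while $\Sigma$ has degree $1$ on the three $(-5)$-curves and degree $0$ on the others. Evaluating on the rays shows that the toric boundary of $X_0$ is
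\[ B_0=R-3\Sigma. \]

Since $X$ is smooth and dominates $X_R$, there is a birational toric morphism $\pi:X\to X_0$. Let
\[ B=\pi^*B_0=R-3\Sigma, \]
a possibly non-reduced curve on $X$. It is smooth along the $D_i^\circ$.

On $X$, the strict transforms of the $(-5)$-curves have self-intersection at most $-5$, so $K$ has degree at least $3$ on them. As $K+Q$ is nef, it follows that
\begin{equation}\label{eq_nef}
K+Q-j\Sigma\ \text{ and }\ L-j\Sigma\ \text{ are nef for } j\leq3.
\end{equation}

\begin{lemma}\label{lem_boundary}
Let $z_i\in D_i^\circ$ for $i=1,2,3$, and put $Z=z_1+z_2+z_3$.
\begin{itemize}
\item[(i)] The space $H^0(B,\cO_B(K-2\Sigma)(z_i))$ is one-dimensional, and a generator $\varphi_i$ has a pole at $z_i$.
\item[(ii)] One has $\prod_iw_i(z_i)=-1$ if and only if $Z$ is cut out on $B_0$ by some $r\in V_R$. If this is not the case, then $H^0(B,\cO_B(K-3\Sigma)(Z))=0$.
\end{itemize}
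\end{lemma}

\begin{proof}
Apply $R\pi_*$ to $0\to\omega_X\to\omega_X(B)\to\omega_B\to0$. Since $R\pi_*\omega_X=\omega_{X_0}$, we get $R\pi_*\omega_B=\omega_{B_0}\cong\cO_{B_0}$. Hence
\[ H^j(B,\omega_B\otimes\pi^*\mathcal N)\cong H^j(B_0,\mathcal N) \]
for every line bundle $\mathcal N$ on $B_0$. Note that $\omega_B=\cO_B(K+R-3\Sigma)$.

For (i), take $\mathcal N=\cO_{B_0}(\Sigma-R)$. A section vanishes on each $D_i$, where the degree is $-1$. It then vanishes at both ends of each of the three chains. The degrees along a chain are $1,0,0,0,0$, so the section is zero. Since $\chi(\mathcal N)=0$, the sheaf $\cO_B(K-2\Sigma)$ has no cohomology, and (i) follows.

For (ii), the space $H^0(B_0,\cO_{B_0}(R))=V_R/V_{3\Sigma}$ consists of the trinomials $ax^{-1}+bx^4y^{-1}+cy^4$. If $abc\neq0$, the zeros of such a trinomial are given by $w_1=-a/b$, $w_2=-b/c$ and $w_3=-c/a$. This proves the first claim. The bundle $\mathcal N=\cO_{B_0}(-R)(Z)$ has degree $0$ on every component, so it has a non-zero section only if it is trivial. This proves the second claim.
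\end{proof}

The two line bundles in Lemma~\ref{lem_boundary} arise when a Koszul cycle is expanded along a line. Put $\lambda=1+x+y$, and let $\Lambda\in|\Sigma|$ be the smooth rational curve it defines on $X$. We have $K\cdot\Lambda=-3$. Set
\[ d=L\cdot\Lambda=\deg\Delta-3,\qquad L_1=L-\Sigma,\qquad V_1=H^0(L_1). \]
By \eqref{eq_vanishing} and \eqref{eq_nef}, the spaces $V$, $V_1$ and $H^0(K+Q)$ restrict onto the spaces of all forms of degree $d$, $d-1$ and $d-6$ on $\Lambda$, respectively.

Choose a splitting $V=\lambda V_1\oplus V_0$, so that $\dim V_0=d+1$, and identify $\lambda V_1$ with $V_1$. Then $\Wedge V=\Wedge V_1\otimes\Wedge V_0$ and
\[ \delta=\lambda\delta_1+\delta_0, \]
where $\delta_1$ and $\delta_0$ are the Koszul differentials of $V_1$ and $V_0$. For an element $\eta$ of $\Wedge V\otimes k[x^{\pm1},y^{\pm1}]$, write $\eta_j$ for its component of degree $j$ in $V_0$.

\begin{lemma}\label{lem_line}
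Let $\ell\geq d+2$. There is a linear map $(\alpha,\xi)\mapsto(\bar\alpha,\bar\xi)$, independent of $f$, with
\[ \bar\alpha\in\Wedge^{\ell-d-1}V_1\otimes H^0(L_1-\Sigma),\qquad \bar\xi\in\Wedge^{\ell-d-2}V_1\otimes H^0(L_1+K-3\Sigma), \]
such that every $(\alpha,\xi)\in\cZ_\ell(f)$ satisfies
\[ \delta_1\bar\alpha=\lambda f\bar\xi\qquad\text{and}\qquad\delta_1\bar\xi=0. \]
If in addition $\lambda$ divides $\alpha_d$, then $\alpha_{d+1}=\lambda^2\bar\alpha\wedge\det V_0$.
\end{lemma}

\begin{proof}
The kernel of $V_0\otimes\cO_\Lambda\to\cO_\Lambda(d)$ is $\cO_\Lambda(-1)^{d}$. So the $\delta_0$-cycles in $\Wedge^jV_0\otimes H^0(\Lambda,\cO_\Lambda(e))$ are the sections of $\cO_\Lambda(e-j)^{\binom dj}$. There are none if $j>e$. If $j=e=d$, they are the multiples of $\delta_0(\det V_0)$. Restricting to $\Lambda$ and dividing by $\lambda$ repeatedly, we obtain:
\begin{itemize}
\item[$(*)$] if $\eta$ has degree $j$ in $V_0$ and coefficients in $H^0(A)$, where $A\cdot\Lambda<j$, and if $\lambda^i$ divides $\delta_0\eta$, then $\lambda^i$ divides $\eta$.
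\end{itemize}

Let $(\alpha,\xi)\in\cZ_\ell(f)$. We have $\delta_0\xi_j=-\lambda\delta_1\xi_{j-1}$ and $(L+K)\cdot\Lambda=d-3$. By $(*)$ and induction on $j$,
\[ \lambda^{j-d+3}\ \text{ divides }\ \xi_j\qquad\text{for all } j\geq d-3. \]
The equation $\delta\alpha=f\xi$ reads
\begin{equation}\label{eq_components}
\delta_0\alpha_{j+1}+\lambda\delta_1\alpha_j=f\xi_j.
\end{equation}
For $j=d-1$ it shows that $\alpha_d|_\Lambda$ is a $\delta_0$-cycle. Hence $\alpha_d\equiv\delta_0\gamma$ modulo $\lambda$, for a unique $\gamma\in\Wedge^{\ell-d}V_1\otimes\Wedge^{d+1}V_0$. Replace $\alpha$ by $\alpha-\delta\gamma$. This does not change $\xi$, and now $\lambda$ divides $\alpha_d$.

For $j=d$, equation \eqref{eq_components} then shows that $\lambda^2$ divides $\delta_0\alpha_{d+1}$. By $(*)$ it divides $\alpha_{d+1}$. We can therefore write
\[ \alpha_{d+1}=\lambda^2\bar\alpha\wedge\det V_0,\qquad \xi_{d+1}=\lambda^4\bar\xi\wedge\det V_0 . \]
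The required equations are the components of degree $d+1$ of $\delta\alpha=f\xi$ and $\delta\xi=0$. The operations used to define $(\bar\alpha,\bar\xi)$ are linear and do not involve $f$. We extend them linearly from the subspace on which they are defined.
\end{proof}

\section{Non-constancy results}\label{sec_nonconstancy}

We keep the notation of Section~\ref{sec_line} and put
\[ W=K+Q-\Sigma,\qquad S=H^0(L_1-B)\subseteq V_1,\qquad T=H^0(W-B)\subseteq H^0(W). \]
Then
\[ L_1=W+R,\qquad L_1-B=K+Q+2\Sigma,\qquad W-B=K+\Gamma+2\Sigma. \]
So \eqref{eq_vanishing} gives $\dim T=\nu$ and
\begin{equation}\label{eq_restrict}
V_1/S=H^0(B,\cO_B(L_1)),\qquad H^0(W)/T=H^0(B,\cO_B(W)).
\end{equation}
By Pick's formula, two-dimensional lattice polygons satisfy
\[ I(A+A')=I(A)+I(A')+A\cdot A'-1. \]
Using $I(R)=10$ and $I(2\Sigma)=0$, we find
\begin{equation}\label{eq_numbers}
g-3-\dim S=\ell_0,\qquad \ell_0+\nu=g-\Gamma\cdot R-24.
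\end{equation}

The next proposition is the heart of the argument. To each syzygy it attaches sections of the line bundle from Lemma~\ref{lem_boundary}(ii). These must vanish away from resonance, but for suitable syzygies at resonance they do not.

\begin{proposition}\label{prop_jump}
Let $z_i\in D_i^\circ$ satisfy $\prod_iw_i(z_i)=-1$. Let $f,f'\in V_\Delta$, viewed as sections of $\cO(\Delta)$. Assume that $f|_{D_i}$ has a simple zero at $z_i$ for each $i$, and that $f'$ vanishes at $z_1$ and $z_2$ but not at $z_3$. Then for generic $t\in k$ and $\ell_0\leq\ell\leq\ell_0+\nu$ one has
\[ \dim\cZ_\ell(f)\geq\dim\cZ_\ell(f+tf')+\binom\nu{\ell-\ell_0}. \]
\end{proposition}

\begin{proof}
Let $r\in V_R$ be the trinomial that cuts out $z_1+z_2+z_3$. On the reduced toric boundary of $X$, the quotient $f/r$ is a regular section of $\cO(Q)$. It lifts to some $q\in V_Q$ because $H^1(K+Q)=0$. Then $f-qr\in V$. By Lemma~\ref{lem_cycles}(ii) we may assume that
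\[ f=qr. \]
Note also that $\Gamma\cdot R\geq3\deg\Gamma$, so that $\ell_0\geq d+7$ and Lemma~\ref{lem_line} applies.

\medskip
\emph{Step 1: a linear map that vanishes away from resonance.}
For $z$ in a neighbourhood of $z_3$ in $D_3^\circ$, put
\[ f_z=f-(f/f')(z)\,f'. \]
This section vanishes on $Z_z=z_1+z_2+z$, and $f_{z_3}=f$. As $\lambda f_z$ is a section of $\Delta+\Sigma=L_1-K+2\Sigma$, we have a surjection
\[ \epsilon_z=(\ev,\lambda f_z):\ \cE=(V_1\otimes\cO_X)\oplus\cO_X(K-2\Sigma)\longrightarrow\cO_X(L_1). \]
Its kernel $\cM_z$ is a vector bundle of rank $\dim V_1=g-d-1$ and determinant $K-2\Sigma-L_1$. Let $e$ denote the rational section $1$ of the second summand of $\cE$.

For $(\alpha,\xi)\in\cZ_\ell(f_z)$, consider
\[ \hat\alpha=\bar\alpha-e\wedge\bar\xi\ \in\ H^0\big((\Wedge^{\ell-d-1}\cE)(L_1-\Sigma)\big). \]
By Lemma~\ref{lem_line}, its contraction with $\epsilon_z$ is
\[ \delta_1\bar\alpha-\lambda f_z\bar\xi+e\wedge\delta_1\bar\xi=0. \]
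So $\hat\alpha$ is a section of $(\Wedge^{\ell-d-1}\cM_z)(L_1-\Sigma)$, as in Lazarsfeld's description of Koszul cycles by kernel bundles \cite[\S2.1]{AN}.

We now produce sections of $\cM_z$ on $B$. Every element of $S$ gives one. Furthermore, let $\varphi_1,\varphi_2,\varphi_3$ be the sections of Lemma~\ref{lem_boundary}(i) for the three points of $Z_z$. Since $f_z$ vanishes at these points, $\lambda f_z\varphi_i$ is a regular section of $\cO_B(L_1)$. By \eqref{eq_restrict} it is the restriction of some $v_i\in V_1$. Then
\[ m_i=(v_i,-\varphi_i) \]
is a section of $\cM_z|_B$ with a simple pole at the $i$th point of $Z_z$. Hence, for each $\sigma\in\Wedge^{g-3-\ell}S$,
\begin{equation}\label{eq_product}
\hat\alpha\wedge m_1\wedge m_2\wedge m_3\wedge\sigma\ \in\ H^0\big(B,\cO_B(K-3\Sigma)(Z_z)\big).
\end{equation}

Fix a point $o\in D_1^\circ\setminus\{z_1\}$. Let $\Theta_z(\alpha,\xi)$ be the linear map that sends $\sigma$ to the value of this product in the fibre of $(\Wedge^{g-d-1}\cE)(L_1-\Sigma)$ at $o$. This definition makes sense for all pairs $(\alpha,\xi)$, whether or not they lie in $\cZ_\ell(f_z)$. By cohomology and base change, the $\varphi_i$ and $v_i$ can be chosen to depend regularly on $z$ near $z_3$. The same is then true of $\Theta_z$.

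If $z\neq z_3$, the space in \eqref{eq_product} is zero by Lemma~\ref{lem_boundary}(ii). So $\Theta_z$ vanishes on $\cZ_\ell(f_z)$. By semicontinuity,
\[ \dim\big(\cZ_\ell(f)\cap\ker\Theta_{z_3}\big)\geq\dim\cZ_\ell(f_z)\qquad\text{for generic } z. \]
It remains to show that $\Theta_{z_3}$ has rank at least $\binom\nu{\ell-\ell_0}$ on $\cZ_\ell(f)$. From now on $z=z_3$.

\medskip
\emph{Step 2: a decomposition of $V_1$.}
The section $\lambda$ has no zero on $D_i$, so $\lambda f|_B$ has a simple zero at $z_i$. Therefore $v_i(z_i)\neq0$, while $v_i(z_j)=0$ for $j\neq i$. Choose a complement $E_2$ of $T$ in $H^0(W)$. The exact sequence
\[ 0\to\cO_B(W)\stackrel{r}{\longrightarrow}\cO_B(L_1)\to\cO_{Z_z}\to0 \]
and \eqref{eq_restrict} give $rT\subseteq S$ and
\begin{equation}\label{eq_decomposition}
V_1=rE_2\oplus\langle v_1,v_2,v_3\rangle\oplus S.
\end{equation}

\medskip
\emph{Step 3: syzygies at resonance.}
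Let $E_3\subseteq T$ be any subspace of dimension $\ell-\ell_0$, and put $E_1=E_2\oplus E_3$. Let $E_0$ be a complement of $\lambda H^0(W)$ in $H^0(K+Q)$, so that $\dim E_0=d-5$. Put $E=E_0\oplus\lambda E_1$. By \eqref{eq_numbers} and \eqref{eq_decomposition} we have $\dim E=\ell-6$.

The triangle $R$ does not have $\Sigma$ as a summand, so $r|_\Lambda$ is a non-zero form of degree $6$. Choose an affine coordinate $\tau$ on $\Lambda$ in which it has degree exactly $6$. Choose $t_1,t_2,t_3\in V_1$ restricting to $1,\tau^2,\tau^4$. Then the restrictions of $rE_0$, $t_1V_\Sigma$, $t_2V_\Sigma$ and $t_3V_\Sigma$ give a direct sum decomposition of $H^0(\Lambda,\cO_\Lambda(d))$. Define
\[ \chi=\bigwedge_{j=1}^3\frac{\delta\det(t_jV_\Sigma)}{t_j},\qquad \alpha=\det(rE)\wedge q\chi,\qquad \xi=\frac{\delta\det(rE)}r\wedge\chi. \]
The factors of $\chi$ and $\xi$ are determinantal cycles of the kind used in \cite[Appendix]{green} and \cite[\S3]{lemmens}.

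The cycle $\chi$ lies in $\Wedge^6V\otimes V_{3\Sigma}$, and $V_{3\Sigma}=H^0(K+R)$. So the coefficients of $\alpha$ lie in $V$, and those of $\xi$ lie in $H^0(L+K)$. Clearly $\delta\alpha=qr\xi$ and $\delta\xi=0$. Thus $(\alpha,\xi)\in\cZ_\ell(f)$.

To compute $\bar\alpha$, use the basis $1,x,\lambda$ of $V_\Sigma$. In the $j$th factor of $\chi$, the term omitting $\lambda t_j$ has coefficient $\lambda$, and the other two terms have degree at most $1$ in $V_0$. Moreover, $\det(rE)$ has degree at most $d-5$ in $V_0$. It follows that $\lambda$ divides $\alpha_d$, and that
\[ \alpha_{d+1}=c\,\lambda^3q\,\Omega\wedge\det V_0,\qquad\text{where }\Omega=\det(rE_1)\in\Wedge V_1 . \]
The constant $c$ is non-zero by the choice of the $t_j$. Lemma~\ref{lem_line} now gives $\bar\alpha=c\lambda q\,\Omega$ and $\bar\xi=c\,\delta_1\Omega/r$. Writing $\iota$ for contraction with $\epsilon_z$, this says that
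\[ \hat\alpha=\frac cr\,\iota(e\wedge\Omega). \]

\medskip
\emph{Step 4: the rank of $\Theta_{z_3}$.}
The function $1/r$ generates $\cO_X(K-3\Sigma)$ at $o$, because $K-3\Sigma=-R$ near $o$ and $r$ generates $\cO_X(R)$ there. The contraction $\iota$ kills the $m_i$ and the elements of $S$ at $o$, and it is injective on the top exterior power of the fibre of $\cE$. So, up to a non-zero factor, $\Theta_{z_3}(\alpha,\xi)$ is the map
\[ \sigma\longmapsto\Omega\wedge v_1\wedge v_2\wedge v_3\wedge\sigma\in\Wedge^{\dim V_1}V_1 . \]
By \eqref{eq_decomposition}, and again up to a non-zero factor, this is
\[ \sigma\longmapsto\det(rE_3)\wedge\sigma\in\Wedge^{\dim S}S. \]
As $E_3$ varies, these maps span a copy of $\Wedge^{\ell-\ell_0}(rT)$, which has dimension $\binom\nu{\ell-\ell_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For (i), the edge of $\Delta$ corresponding to $D_3$ has lattice length at least $2$. A monomial in its relative interior vanishes on $D_1$ and $D_2$, and has no zero on $D_3^\circ$. Apply Proposition~\ref{prop_jump} to $f$ and this monomial. The claim follows from Lemma~\ref{lem_cycles}(i), since $\dim\cZ_\ell$ is minimal at a generic element of $V_\Delta$.

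For (ii), choose distinct points $z_{i,s}\in D_i^\circ$, for $i=1,2,3$ and $s=1,\dots,n-1$, such that $\prod_iw_i(z_{i,s})=-1$ for each $s$. For $0\leq j\leq n-1$, let $F_j\subseteq V_\Delta$ be the space of sections that vanish at all $z_{1,s}$, at all $z_{2,s}$, and at the $z_{3,s}$ with $s\leq j$.

The three edges involved have lattice length at least $n$, and at most $n-1$ roots are prescribed on each. So the vertex coefficients can be chosen freely, and $F_j$ restricts on each edge to the space of all polynomials with the prescribed roots. Also $F_j$ contains $V$, so it has no base point in the torus. By Bertini's theorem, a generic $f_j\in F_j$ is non-degenerate. If $j\leq n-2$, it does not vanish at $z_{3,j+1}$.

Apply Proposition~\ref{prop_jump} with $f=f_{j+1}$, $f'=f_j$ and $z_i=z_{i,j+1}$. The polynomials $f_{j+1}+tf_j$ lie in $F_j$, where $\dim\cZ_\ell$ is minimal at the generic element $f_j$. This proves (ii).

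The last assertion follows from \eqref{eq_numbers}, together with $\Gamma\cdot R\leq6\deg\Gamma$ and $\deg\Delta=\deg\Gamma+12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_density}]
Put $N(m)=|\mathcal P_m|$. A polygon with $s$ edges has perimeter at least a constant times $s^{3/2}$, because its edge vectors are distinct lattice vectors. Hence a polygon in $M\Sigma$ has $O(M^{2/3})$ vertices, and
\[ \log N(M)=O(M^{2/3}\log M). \]
For $m\geq6n$, the map $\Gamma\mapsto\Gamma+nR$ is an injection $\mathcal P_{m-6n}\to\mathcal P_m$. By Theorem~\ref{thm_main}(ii),
\[ \varepsilon_n(m)\leq1-\frac{N(m-6n)}{N(m)}\leq\log N(m)-\log N(m-6n). \]
Summing over $m$ gives $\sum_{m\leq M}\varepsilon_n(m)\leq6n+6n\log N(M)$, as required.
\end{proof}

\begin{remark}
These results do not classify the polygons with constant Betti table. All surfaces in Theorem~\ref{thm_main} dominate $X_0$ and satisfy $h^0(-K)=1$. We do not know whether constancy holds whenever $h^0(-K)\geq2$, nor whether the sum formula holds on all Hirzebruch surfaces.
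\end{remark}

\end{document}
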